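\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Plurality with runoff is nearly the least manipulable of all three-alternative voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The share of profiles at which a coalition can profitably misreport its preferences has been computed for many voting rules, one rule or one family at a time. We ask how small this share can be over all rules. For three alternatives and large electorates under the Impartial and Anonymous Culture assumption, we prove that every anonymous and neutral rule with a vanishing share of ties is coalitionally manipulable on at least $139/1296>10.72\%$ of the profiles. No majority, monotonicity or continuity property is assumed. Plurality with runoff is manipulable on $143/1296\approx 11.03\%$ of the profiles, so no rule improves on it by more than $0.31$ percentage points.
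\end{abstract}

\section{Introduction}\label{intro}

By the theorem of \citet{Gibbard} and \citet{Satterthwaite}, a non-dictatorial voting rule with at least three possible winners sometimes rewards insincere voting. Rules are therefore compared by how often this happens. A standard measure is the share of \emph{coalitionally manipulable} profiles, those at which some group of voters can change its ballots and elect an alternative that all its members prefer to the sincere winner.

This share has mostly been studied for three alternatives under the Impartial and Anonymous Culture (IAC) assumption. See \citet{LM87,LM94}, \citet{FLS} and \citet{FL} for individual rules, and \citet{MT} for all scoring rules. \citet{DT} characterized the manipulable profiles of every scoring rule for any number of alternatives, and proposed multi-round rules as the next class to examine. With three alternatives the limiting shares are about $29\%$ for Plurality, $50\%$ for Borda and $52\%$ for Antiplurality. Plurality with runoff, which coincides here with instant-runoff voting, does far better, at about $11\%$.

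These computations do not say how well a rule could possibly do. \citet{Durand15} searched for optimal rules in very small electorates, and \citet{DMN} showed that, within a wide class, the search can be restricted to Condorcet rules. Under the Impartial Culture (IC) assumption, \citet{PDP} asked whether instant-runoff voting is optimal among anonymous and neutral rules. \citet{KK} showed that it is not, by a rule that gains $0.0035$ percentage points with three alternatives. This leaves open whether a different design could gain much more, and to exclude that one needs a lower bound valid for all rules. The quantitative Gibbard--Satterthwaite theorems \citep{FKKN,MR} give such bounds, but they concern a single manipulator under IC and vanish as the electorate grows. To our knowledge, the best constant available under IAC was $1/16=6.25\%$, the probability of Condorcet's paradox, and it applies only to rules under which a majority can impose the winner.

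The aim of this paper is to close almost all of this gap. Let $V^*$ be the infimum of the limiting IAC share of manipulable profiles over all anonymous and neutral three-alternative rules whose share of ties tends to zero. We prove that
\[
10.72\%<V^*<11.02\%.
\]
The lower bound is the main result. It shows that Plurality with runoff is within a third of a percentage point of the best possible rule. We do not determine $V^*$ exactly.

The proof never looks at how a rule is defined. A profile that cannot be manipulated forbids certain winners at other profiles, and these prohibitions must not exclude all three alternatives at once. We show that a rule which protects many profiles where the runoff fails must lose almost as many profiles where the runoff succeeds. Our benchmark is the set of profiles with a Super Condorcet Winner, introduced by \citet{Durand25}. Our coordinates also appear in \citet{KK}, who use a balance condition around majority cycles to construct their rules. Inequality \eqref{cyc} below is a counterpart of that condition which holds for every rule.

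Section \ref{prelim} fixes the framework. Section \ref{main} derives the inequalities satisfied by non-manipulable profiles and proves the lower bound. Section \ref{numerical} compares it with the runoff and with a slightly better rule, and Section \ref{concl} concludes.

\section{Preliminary definitions}\label{prelim}

There are three alternatives $A,B,C$ and $n$ voters with strict rankings. A \emph{profile} lists the numbers $n_{ABC},n_{ACB},\dots,n_{CBA}$ of voters holding each of the six rankings, so anonymity is built in. There are $\binom{n+5}{5}\sim n^5/120$ profiles, and IAC makes them equally likely \citep{GF}.

\begin{defn}\label{rule}
A \emph{voting rule} $F$ assigns to each profile $P$ a non-empty set $F(P)$ of alternatives. We require that $F$ be \emph{neutral}, meaning that it commutes with relabelings of the alternatives, and that the share of \emph{tied} profiles, those with $|F(P)|>1$, tend to $0$ as $n\to\infty$.
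\end{defn}

Nothing else is assumed. In particular, the behavior of $F$ for different values of $n$ may be unrelated.

Suppose that $F(P)=\{A\}$. The voters who prefer $B$ to $A$ can produce exactly those $n$-voter profiles that have at least as many ballots as $P$ of each of the types $ABC$, $ACB$ and $CAB$. The same holds with $B$ and $C$ exchanged.

\begin{defn}
A profile with a sole winner is \emph{manipulable} if the voters who prefer some rival to this winner can produce a profile at which that rival is the sole winner. Otherwise it is \emph{immune}. We write $V_n(F)$ for the share of $n$-voter profiles that are tied or manipulable.
\end{defn}

Breaking ties can only create further manipulations. A lower bound on the limit of $V_n(F)$ therefore holds under every tie-breaking convention.

Taking $A$ as the reference winner, we attach to a profile the point $p=(x,x',z,z')$, where
\[
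x=\frac{6n_{ABC}}{n}-1,\quad x'=\frac{6n_{ACB}}{n}-1,\quad z=\frac{6n_{CAB}}{n}-1,\quad z'=\frac{6n_{BAC}}{n}-1,
\]
and we always write $t=x+x'$. The supporters of $B$ cannot lower $x$, $x'$ or $z$, and the supporters of $C$ cannot lower $x$, $x'$ or $z'$. Exchanging $B$ and $C$ acts as the \emph{swap} $(x,x',z,z')\mapsto(x',x,z',z)$. Alternative $A$ has more than a third of the first places if $t>0$. It beats $B$ by majority if $t+z>0$, and it beats $C$ if $t+z'>0$.

Integrating out the two remaining counts turns volume on the simplex into the measure
\[
d\nu=(2-t-z-z')\,dx\,dx'\,dz\,dz'\quad\text{on}\quad
\Omega=\{x,x',z,z'\geq-1,\ t+z+z'\leq 2\}.
\]
Its total mass is $6^5/120$. As there are three possible winners, a set $X\subset\Omega$ of profiles won by $A$ accounts, together with its relabelings, for a share $3\nu(X)/\nu(\Omega)=\frac{5}{108}\nu(X)$.

The set on which $A$ is a Super Condorcet Winner is
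\[
S=\{p\in\Omega:\ t>0,\ t+z>0,\ t+z'>0\}.
\]
We have
\begin{equation}\label{volS}
\nu(S)=\int_0^1\frac{(2+t)^4}{6}\,dt+\int_1^4\frac{(2+t)(4-t)^3}{6}\,dt=\frac{1151}{60},
\qquad 1-\frac{5}{108}\nu(S)=\frac{145}{1296}.
\end{equation}
Below, $s_+=\max(s,0)$ and $s_-=\max(-s,0)$. The length of a set $J\subset\mathbb R$ is $|J|$, and $\one[\cdot]$ denotes an indicator.

\section{Conditions describing immunity}\label{main}

We begin with a small illustration of the method.

\begin{ex}
Let $n=60$, with $n_{ABC}=15$, $n_{ACB}=2$, $n_{CAB}=14$, $n_{BAC}=15$ and $n_{BCA}=n_{CBA}=7$. Then $A$ is the Condorcet winner. Suppose that this profile is immune with winner $A$. Then $B$ is not the sole winner of any profile with at least $15$, $2$ and $14$ ballots of types $ABC$, $ACB$ and $CAB$. By neutrality, the two rotated conditions exclude $C$ and $A$. All three conditions hold as soon as $ABC$, $BCA$ and $CAB$ have $15$ ballots each and the other rankings have $2$ each. This uses only $51$ voters, and the election is tied however the other $9$ vote. For large multiples of our profile the same argument gives a share of ties bounded away from zero. Hence no rule elects $A$ at these profiles and resists manipulation.
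\end{ex}

Applying this reasoning to several immune profiles at once leads to our main result.

\begin{thm}\label{mainthm}
Every voting rule $F$ on three alternatives satisfies
\[
\liminf_{n\to\infty}V_n(F)\ \geq\ \frac{139}{1296}.
\]
\end{thm}

We first replace the rule by a system of inequalities. The coordinates of a point $p_i$ carry the index $i$.

\begin{defn}
A closed set $I\subset\Omega$ is \emph{admissible} if it is invariant under the swap and, for all $p_1,p_2,p_3\in I$, not necessarily distinct,
\begin{align}
&\sum_{i=1}^3\bigl(x_i'+\max(x_i,z_{i+1})\bigr)>0\qquad(z_4=z_1),\label{three}\\
&(t_1+z_1)+(t_2+z_2)+(z_1'-x_2)_+>0.\label{two}
\end{align}
\end{defn}

\begin{lem}\label{reduction}
For every voting rule $F$ there are admissible sets $I_n$ such that $1-V_n(F)\leq\frac{5}{108}\nu(I_n)+o(1)$.
\end{lem}

\begin{proof}
There are $o(n^5)$ tied profiles, so we can choose an integer $k=o(n)$ such that $\binom{6k+5}{5}$ exceeds their number. For each immune profile $P$ with winner $A$, increase each of the coordinates $x,x',z,z'$ by $6k/n$. Let $I_n$ consist of the points of $\Omega$ that dominate, coordinate by coordinate, one of these shifted points. This set is closed, and it is swap-invariant by neutrality.

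If $P$ is immune with winner $A$ and $n_{CBA}\geq 4k+5$, consider the real vectors obtained by adding a number in $[k,k+1)$ to each of $n_{ABC},n_{ACB},n_{CAB},n_{BAC}$, adding a number in $[0,1)$ to $n_{BCA}$, and subtracting the total from $n_{CBA}$. These sets are disjoint unit cubes, and they map into $I_n$. There are thus at most $(n/6)^5\nu(I_n)$ such profiles. Only $o(n^5)$ profiles have $n_{CBA}<4k+5$. Since the three alternatives have equally many immune profiles, the stated bound follows.

Let $p_1,p_2,p_3\in I_n$ come from the immune profiles $P_1,P_2,P_3$. Relabel $P_2$ by $(A,B,C)\mapsto(B,C,A)$ and $P_3$ by $(A,B,C)\mapsto(C,A,B)$. Then $P_1$, $P_2$ and $P_3$ exclude $B$, $C$ and $A$, respectively, as sole winner of any $n$-voter profile that meets certain lower bounds on its counts. Let $Q$ be the least integer vector meeting all these bounds. After adding $k$ to each count and applying $s\mapsto 6s/n-1$, the entries of $Q$ are at most
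\[
\begin{array}{cccccc}
ABC&BCA&CAB&ACB&BAC&CBA\\
\max(x_1,z_2)&\max(x_2,z_3)&\max(x_3,z_1)&x_1'&x_2'&x_3'.
\end{array}
\]
If \eqref{three} failed, $Q$ would have at most $n-6k$ voters. It could be completed to an $n$-voter profile in at least $\binom{6k+5}{5}$ ways, and every completion would be tied. This contradicts the choice of $k$.

For \eqref{two}, use $P_1$ to exclude both $B$ and $C$, and use $P_2$, with $A$ and $B$ exchanged, to exclude $A$. The bounds for $ABC,ACB,CAB,BAC,BCA,CBA$ are now $x_1,x_1',z_1,\max(z_1',x_2),x_2',z_2$. Their sum is the left side of \eqref{two}, and the same contradiction applies.
\end{proof}

Since $\frac{5}{108}\cdot\frac1{10}=\frac{6}{1296}$, Theorem \ref{mainthm} follows from \eqref{volS}, Lemma \ref{reduction} and the next statement.

\begin{prop}\label{volume}
Every admissible set satisfies $\nu(I)\leq\nu(S)+\frac1{10}$.
\end{prop}

\begin{proof}
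Up to a null set, $I\setminus S$ is the union of three parts:
\begin{itemize}
\item $G_1$, where $A$ is the Condorcet winner, $t<0$ and $\max(x,x')\geq0$;
\item $G_2$, where $A$ is the Condorcet winner and $x,x'<0$;
\item $G_3$, where $t+z<0$ or $t+z'<0$.
\end{itemize}
We show that these gains exceed the loss $\nu(S\setminus I)$ by at most $1/10$.

\medskip\noindent\textit{Step 1. A threshold function.} For $x,z\geq-1$ put
\[
g_0(x,z)=\inf\{t(p):\ p\in I,\ x(p)\geq x,\ z(p)\leq z\},\qquad g=\min(g_0,2),
\]
with $\inf\emptyset=+\infty$. The function $g$ is nondecreasing in $x$ and nonincreasing in $z$, hence measurable. Every point of $I$ satisfies $t\geq g(x,z)$. Since $x'\geq-1$ on $\Omega$,
\begin{equation}\label{obstacle}
g(x,z)\geq x-1\qquad(x\leq2).
\end{equation}

Take points $p_1,p_2,p_3$ that compete in the infima defining $g_0(x,z)$, $g_0(y,x)$ and $g_0(z,y)$. They satisfy $z_{i+1}\leq x_i$, so \eqref{three} gives $t_1+t_2+t_3>0$. Therefore $g_0(x,z)+g_0(y,x)+g_0(z,y)\geq0$. In particular $g_0(x,x)\geq0$, and so $g(x,z)\geq0$ whenever $z\leq x$.

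We use two consequences. First,
\begin{equation}\label{cyc}
g(x,z)+g(y,x)+g(z,y)\geq0\qquad(0\leq x,y,z\leq 2).
\end{equation}
Truncation at $2$ is harmless here, because each term is at least $-1$. Second, if a point of $I$ has $x=-u\leq0$ and $t=-\tau<0$, and if $0\leq v\leq z$, then
\begin{equation}\label{neg}
g(z,v)+g(v,-u)\geq\tau.
\end{equation}
Truncation is again harmless, because both terms are nonnegative and $\tau\leq2$.

\medskip\noindent\textit{Step 2. The losses.} By swap invariance we may count only points with $x\geq x'$ and double the result. For given $t$, this restricts $x$ to the window $W_t=[t/2,1+t]$. A point of $S$ with $t<g(x,z)$ is not in $I$, and the graph $t=g(x,z)$ is null. Integrating over $-\min(t,1)<z'<2-t-z$ gives
\[
\nu(S\setminus I)\geq\int_0^2\int_{z>-\min(t,1)}\bigl(2-z-(t-1)_+\bigr)_+^2\,
\bigl|\{x\in W_t:g(x,z)\geq t\}\bigr|\,dz\,dt.
\]
Split this integral according to the sign of $y=z+(t-1)_+$. Where $y>0$, use $g(x,z)\geq g(x,y)$. Where $y<0$, substitute $z=-r$ and $t=\delta+r$, with $0<\delta,r<1$. We obtain $\nu(S\setminus I)\geq L_++L_-$, where
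\begin{align*}
L_+&=\int_0^2\int_0^2(2-y)^2\,\bigl|\{x\in W_t:g(x,y)\geq t\}\bigr|\,dy\,dt,\qquad L_-=\int_0^1L(\delta)\,d\delta,\\
L(\delta)&=\int_0^1K(\delta,r)\,\bigl|\{x\in W_{\delta+r}:g(x,-r)\geq\delta+r\}\bigr|\,dr,
\end{align*}
and $K(\delta,r)=\min(2+r,3-\delta)^2\geq4$.

\medskip\noindent\textit{Step 3. The gain $G_1$.} On $G_1$ and $G_2$ write $t=-\tau$, and again assume $x\geq x'$. Integrating over $\tau<z'<2+\tau-z$ and doubling leaves the weight $(2-z)^2$, with $\tau<z<2$. On $G_1$ we have $0\leq x\leq1$ and $\tau\leq g_-(x,z)$. Hence
\[
\nu(G_1)\leq E_0-\int_0^2\!\int_0^1(2-z)^2g(x,z)\,dx\,dz,\qquad
E_0:=\int_0^2\!\int_0^1(2-z)^2g_+(x,z)\,dx\,dz.
\]

Consider the range $1\leq z\leq2$. For $x>2-z$ use $-g(x,z)\leq1-x$. For $x\leq2-z$, average \eqref{cyc} over $y\in[0,1]$ to get
\[
-g(x,z)\leq(z-1)+\int_0^1\bigl(g(z,y)-z+1\bigr)\,dy+\int_0^1g(y,x)\,dy.
\]
The terms not involving $g$ contribute
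\[
\int_1^2(2-z)^2\Bigl((2-z)(z-1)+\frac{(z-1)^2}{2}\Bigr)dz=\frac1{15}.
\]
The term $g(y,x)$ receives the weight $\int_1^{2-x}(2-z)^2dz=(1-x^3)/3$. After renaming variables,
\[
\nu(G_1)\leq\frac1{15}+E_0+E_1-\int_0^1\!\int_0^1w(z)g(x,z)\,dx\,dz,
\]
where
\[
E_1:=\int_1^2(2-x)^3\int_0^1\bigl(g(x,y)-x+1\bigr)\,dy\,dx,\qquad w(z)=(2-z)^2-\frac{1-z^3}{3}.
\]

Integrating \eqref{cyc} over $[0,b]^3$ shows that $g$ has a nonnegative integral on each square $[0,b]^2$. Also $g(x,z)\geq g(x,x)$ for $z\leq x$. Thus, for $0<b\leq1$,
\[
\int_0^b\!\int_0^1g(x,z)\,dx\,dz\geq b\int_b^1g(x,x)\,dx.
\]
Now $w(z)=1+\int_z^1(4-2b-b^2)\,db$, and the integrand is positive. It follows that
\begin{equation}\label{G1}
\nu(G_1)\leq\frac1{15}+E_0+E_1-\int_0^1R(x)g(x,x)\,dx,
\end{equation}
where
\[
R(x)=\int_0^xb(4-2b-b^2)\,db=2x^2-\frac{2x^3}{3}-\frac{x^4}{4}\ \geq\ \frac{x^2(2-x)^2}{2}\qquad(0\leq x\leq1).
\]

\medskip\noindent\textit{Step 4. The gain $G_2$.} Write $x=-u$ and $x'=-u'$, so that $0<u\leq u'$ and $u+u'<z$. Put $v=z$ if $z\leq1$ and $v=1/2$ if $z>1$. Let $\alpha=g(z,v)$, and note that $\alpha\geq(z-1)_+$. By \eqref{neg},
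\[
u+u'\leq\alpha+g(v,-u).
\]
For fixed $z$ we treat separately the pairs $(u,u')$ with $u'\leq\alpha$ and those with $u'>\alpha$.

The pairs with $u'\leq\alpha$ occupy an area at most
\[
a(\alpha,z)=\int_0^\alpha\min(s,z-s)_+\,ds.
\]
Suppose that $z\leq1$, and let $\lambda=z^2/2\leq z/2$. The function $a(\alpha,z)-\lambda\alpha$ of $\alpha\geq 0$ is largest at $\alpha=0$ or at $\alpha=z-\lambda$. Hence
\[
a(\alpha,z)\leq\frac{z^2}{2}\,g(z,z)+\frac{z^2}{8}(2-4z+z^2)_+.
\]
On $[0,1]$ we have $(2-4z+z^2)_+\leq2(1-5z/3)_+$ and $(2-z)^2\leq4-3z$. So the last term, weighted by $(2-z)^2$, integrates to at most
\[
\frac14\int_0^{3/5}(4-3z)z^2\Bigl(1-\frac{5z}{3}\Bigr)dz=0.01314<\frac1{60}.
\]
The first term contributes at most $\int_0^1R(z)g(z,z)\,dz$.

If $z>1$, split the integral defining $a$ at $s=z-1$. The lower part contributes $\int_1^2(2-z)^2(z-1)^2/2\,dz=1/60$, and the upper part contributes
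\[
E_2:=\int_1^2(2-x)^2\int_{x-1}^2\min(t,x-t)_+\,\one[g(x,1/2)\geq t]\,dt\,dx.
\]

For the pairs with $u'>\alpha$, put $r=u$ and $\delta=u'-\alpha>0$. Then
\[
r<z/2,\qquad \delta+r<z-\alpha\leq\min(z,1),\qquad g(v,-r)\geq\delta+r.
\]
When $v=1/2$, monotonicity allows us to bound $\one[g(1/2,-r)\geq\delta+r]$ by the average of $\one[g(x,-r)\geq\delta+r]$ over $x\in(1/2,3/4)$. These pairs therefore contribute at most $\int_0^1M(\delta)\,d\delta$, where
\begin{align*}
M(\delta)&=\int_0^1\!\int_0^1\rho_\delta(x,r)\,\one[g(x,-r)\geq\delta+r]\,dx\,dr,\\
\rho_\delta(x,r)&=(2-x)^2\,\one[\max(2r,\delta+r)<x<1]+4\omega(r)\,\one[\delta+r<1]\,\one[\tfrac12<x<\tfrac34],
\end{align*}
and $\omega(r)=\int_{\max(1,2r)}^2(2-z)^2dz$. Note that $\omega\leq1/3$ and $\int_0^1\omega=5/24$.

Adding these estimates to \eqref{G1}, the integrals of $R(x)g(x,x)$ cancel, and we find
\begin{equation}\label{G12}
\nu(G_1)+\nu(G_2)\leq\frac1{10}+E_0+E_1+E_2+\int_0^1M(\delta)\,d\delta.
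\end{equation}

\medskip\noindent\textit{Step 5. The inequality $E_0+E_1+E_2\leq L_+$.} Let
\[
\varphi(x,t)=\int_0^1(2-y)^2\,\one[g(x,y)\geq t]\,dy.
\]
The set of $y\in[0,1]$ with $g(x,y)\geq t$ is an initial interval. Hence $\varphi$ is at least $7/3$ times its length, and $\varphi\geq37/24>3/2$ if $g(x,1/2)\geq t$. Using $g(x,y)-x+1=\int_{x-1}^2\one[g(x,y)\geq t]\,dt$ in $E_1$, we get
\[
E_1+E_2\leq\int_0^2\int_1^{\min(2,1+t)}\kappa(x,t)\varphi(x,t)\,dx\,dt,
\]
where
\[
\kappa(x,t)=\tfrac37(2-x)^3+\tfrac23(2-x)^2\min(t,x-t)_+.
\]

Since $\min(t,x-t)\leq x/2$, we have $\kappa\leq\frac37+\frac13<1$ for $1\leq x\leq2$. Moreover
\begin{equation}\label{kappa}
\int_1^{\min(2,1+t)}\kappa(x,t)\,dx\leq\frac t2.
\end{equation}
Indeed, for $t\leq1$ the bound $\min(t,x-t)\leq t$ shows that the integral is at most
\[
t\Bigl(\frac37+\frac{t}{42}-\frac{5t^2}{21}+\frac{29t^3}{252}\Bigr)\leq\frac t2,
\]
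and for $t\geq1$ it is at most $\frac3{28}+\frac23\cdot\frac5{24}<\frac12$.

For fixed $y$ and $t$, the set $J=\{x:g(x,y)\geq t\}$ is empty or a half-line extending to the right. We claim that
\[
|J\cap W_t|\geq|J\cap[0,1]|+\int_{J\cap[1,\min(2,1+t)]}\kappa(x,t)\,dx.
\]
If $J\subset[t/2,\infty)$, this follows from $\kappa\leq1$. Otherwise the left side is $1+t/2$, and the claim follows from \eqref{kappa}. Multiply by $(2-y)^2$ and integrate over $0<y,t<2$, keeping the last term only for $y<1$. The first term gives $E_0$ and the second gives at least $E_1+E_2$.

\medskip\noindent\textit{Step 6. The gain $G_3$.} For $\delta>0$ let $I_\delta=\{p\in I:t+z=-\delta\}$. Let $G(\delta)$ be twice the integral of the weight $2+\delta-z'$ over $I_\delta$, in the coordinates $(x,t,z')$. By swap invariance, $\nu(G_3)\leq\int_0^\infty G(\delta)\,d\delta$.

Taking $p_1=p_2=p_3$ in \eqref{three}, and then using the swap, we see that every point of $I$ has $t+(z-x)_+>0$ and $t+(z'-x')_+>0$. Together with $z\geq-1$, this shows that each point of $I_\delta$ satisfies
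\begin{equation}\label{dich}
0<t\leq1-\delta,\qquad\text{or}\qquad t\leq0,\quad x<-\delta,\quad z'>-x.
\end{equation}
Thus $I_\delta$ is empty for $\delta\geq1$. In view of \eqref{G12} and Step 5, it remains to prove
\begin{equation}\label{goal}
G(\delta)+M(\delta)\leq L(\delta)\qquad(0<\delta<1).
\end{equation}

The function $\rho_\delta(\cdot,r)$ is supported in $W_{\delta+r}$ and is at most $4\leq K(\delta,r)$. Hence $M(\delta)\leq L(\delta)$, and we may assume that $I_\delta$ is not empty. Put
\[
\zeta=\inf_{p\in I_\delta}z'(p)-\delta\ \leq\ 2.
\]
Condition \eqref{two}, with $p_1\in I_\delta$, has two consequences.
\begin{enumerate}
\item[(i)] Taking also $p_2\in I_\delta$ shows that $x\leq\zeta-\delta$ throughout $I_\delta$.
\item[(ii)] Every point of $I$ with $x>\zeta+\delta$ has $t+z>\delta$. Hence $g(x,-r)\geq\delta+r$ for $x>\zeta+\delta$ and $0<r<1$.
\end{enumerate}

The difference $L(\delta)-M(\delta)$ is the integral of the nonnegative function $K\one[x\in W_{\delta+r}]-\rho_\delta$ over the set where $g(x,-r)\geq\delta+r$. By (ii), it is at least the integral over $x>\zeta+\delta$. We have
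\[
K\geq(1-\delta/3)^2(2+r)^2\geq(1-2\delta/3)(2+r)^2,
\]
and the part of $W_{\delta+r}$ to the right of $\zeta+\delta$ has length at least $(1+r-\max(\zeta,r/2))_+$. Therefore
\begin{equation}\label{lower}
L(\delta)-M(\delta)\geq\Bigl(1-\frac{2\delta}{3}\Bigr)\Lambda(\zeta)-U(\zeta),
\end{equation}
where
\begin{align*}
\Lambda(\zeta)&=\int_0^1(2+r)^2\bigl(1+r-\max(\zeta,r/2)\bigr)_+\,dr,\\
U(\zeta)&=\int_\zeta^\infty\Bigl(\tfrac12x(2-x)^2\,\one[0<x<1]+\tfrac56\,\one[\tfrac12<x<\tfrac34]\Bigr)dx.
\end{align*}

Next we bound $G(\delta)$, using that $z'-\delta\in[\zeta,2]$ on $I_\delta$. In the first alternative of \eqref{dich}, put $s=t$. By (i), $x$ lies in $[-1,\min(1+s,\zeta-\delta)]$. In the second alternative, put $s=-x-\delta\in(0,1-\delta]$. Then $t$ lies in an interval of length $1+\delta+s$, and $z'-\delta\geq\max(\zeta,s)$. Integrating over $z'$ gives
\begin{equation}\label{upper}
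G(\delta)\leq\int_0^{1-\delta}\Bigl[(2-\zeta)^2\bigl(1+\min(1+s,\zeta-\delta)\bigr)_++(1+\delta+s)\bigl(2-\max(\zeta,s)\bigr)^2\Bigr]ds.
\end{equation}
We now check that the right side of \eqref{upper} is at most the right side of \eqref{lower}.

\smallskip\noindent\textit{Case (a): $1\leq\zeta\leq2$.} Put $\eta=2-\zeta$. Then $U=0$ and $\Lambda=\eta^2(\frac92-\eta+\frac{\eta^2}{12})$. The integrand in \eqref{upper} equals $\eta^2(2+s+\min(1+\delta+s,\zeta))$. Substituting $s=(1-\delta)\sigma$, it is at most
\[
\eta^2\bigl(2+(1-\delta)\sigma+\min(1+\sigma,\zeta)+\delta(1-\sigma)\bigr).
\]
So the integral is at most $(1-\delta)\eta^2(4-\eta^2/2)$. This is at most $(1-\delta)\Lambda$, because $\frac7{12}\eta^2-\eta+\frac12$ has negative discriminant.

\smallskip\noindent\textit{Case (b): $0\leq\zeta\leq1$.} Put $H=(1+\zeta)(2-\zeta)^2\in[2,4]$. The integrand in \eqref{upper} is at most
\[
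f(s)=H+(1+s)\bigl(2-\max(\zeta,s)\bigr)^2,
\]
and
\[
\Gamma:=\int_0^1f(s)\,ds=\frac{29}{4}-5\zeta^2+\zeta^3+\frac{\zeta^4}{4}.
\]
On $[0,1]$ the second summand of $f$ lies between $H/2$ and $H$, so $f\geq\frac34\Gamma$. The integral in \eqref{upper} is therefore at most $(1-3\delta/4)\Gamma$. It suffices to prove
\[
8U\leq\Gamma\qquad\text{and}\qquad\Gamma+U\leq\Lambda,
\]
since then $(1-3\delta/4)\Gamma+U\leq(1-2\delta/3)(\Gamma+U)\leq(1-2\delta/3)\Lambda$.

For $\zeta\leq1/2$ we have $\Gamma\geq6$, $U\leq\frac23-\frac9{16}\zeta^2$ and $\Lambda=\frac{65}{8}-4\zeta^2-\frac83\zeta^3-\frac23\zeta^4$. Thus $8U\leq\Gamma$, and
\[
\Lambda-\Gamma-U\geq\frac5{24}+\frac{25}{16}\zeta^2-\frac{11}{3}\zeta^3-\frac{11}{12}\zeta^4\geq\frac5{24}-\frac{\zeta^2}{2}>0.
\]

For $\zeta\geq1/2$ put $\sigma=1-\zeta\leq1/2$. Then
\[
\Lambda=\frac{43}{12}+\frac{19\sigma}{3},\qquad
\Gamma=\frac72+6\sigma-\frac{\sigma^2}{2}-2\sigma^3+\frac{\sigma^4}{4}\geq12\sigma,\qquad
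U\leq\frac{3\sigma}{5}+\frac{5\sigma^2}{6}.
\]
The last bound uses $x(2-x)^2/2\leq16/27$ and $(\sigma-1/4)_+\leq\sigma^2$. Again $8U\leq\Gamma$. Using $2\sigma^3\geq\sigma^2-\sigma/8$ and $\sigma^4/4\leq\sigma^2/16$, we get
\[
\Lambda-\Gamma-U\geq\frac1{12}-\frac{4\sigma}{15}-\frac{\sigma^2}{3}+2\sigma^3-\frac{\sigma^4}{4}\geq\frac1{12}-\frac{47\sigma}{120}+\frac{29\sigma^2}{48}>0,
\]
as the last quadratic has negative discriminant.

\smallskip\noindent\textit{Case (c): $\zeta<0$.} The functions $\Lambda$ and $U$ and the second summand in \eqref{upper} are constant for $\zeta\leq0$. The first summand is $(2-\zeta)^2(1+\zeta-\delta)_+$, which is nondecreasing there. So this case follows from the case $\zeta=0$.

\smallskip
This proves \eqref{goal}. Altogether $\nu(I\setminus S)\leq\frac1{10}+L_++L_-\leq\frac1{10}+\nu(S\setminus I)$.
\end{proof}

\begin{rmk}
Neither requirement in Definition \ref{rule} can be dropped. Majority voting between two fixed alternatives is never manipulable, but it is not neutral. The rule that elects the Condorcet winner when there is one, and otherwise declares a three-way tie, has $V_n\to1/16$, but its ties do not vanish.
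\end{rmk}

\section{Some numerical results}\label{numerical}

We now show that Theorem \ref{mainthm} is nearly sharp. Plurality with runoff eliminates the alternative with the fewest first places and elects the majority winner between the other two, using the same ballots. An equality in either count is declared a three-way tie.

\begin{prop}\label{runoff}
For Plurality with runoff, $V_n\to143/1296$.\footnote{The value usually quoted after \citet{LM94} is $1/9=144/1296$. The direct computation given here yields a slightly smaller one. Theorem \ref{mainthm} and Corollary \ref{bounds} do not depend on this difference.}
\end{prop}

\begin{proof}
All the conditions below are linear, so their boundaries can be ignored. If the winner is not a Condorcet winner, a majority can elect an alternative it prefers by ranking it first. Suppose then that $A$ is the Condorcet winner. The supporters of $B$ succeed only if $A$ is eliminated and $B$ then beats $C$, and ranking $A$ first does not help them.

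Count votes in units of $n/6$. Alternative $A$ has $2+t$ first places. The coalition can leave $C$ with any number $\gamma\geq z+1$ of the remaining first places and give the rest to $B$. Then $A$ is eliminated if and only if $2+t<\gamma<2-2t$, and $B$ beats $C$ if and only if $\gamma+x'+1<3$. This is impossible when $t>0$, so $S$ is immune. When $t=-\tau<0$, it is impossible exactly if one of the following holds:
\[
\text{(1) } z\geq1+2\tau,\qquad\text{(2) } x\leq-2\tau,\qquad\text{(3) } z\geq1+\tau+x.
\]

Write $(1'),(2'),(3')$ for the swapped conditions, which protect $A$ against $C$. Recall that $x+x'=-\tau$ and $z+z'\leq2+\tau$. Outside a null set, no condition holds together with its own swap. Moreover, (1) and $(3')$ imply $(2')$, while (3) and $(2')$ imply (1). The immune points outside $S$ thus form the region $\{z\geq1+2\tau,\ x'\leq-2\tau,\ z'>\tau\}$ and its swap. Their measure is
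\[
2\int_0^{1/2}(1-2\tau)\frac{(1-2\tau)^3}{6}\,d\tau=\frac1{30}.
\]
By \eqref{volS}, the limit is $\frac{145}{1296}-\frac5{108}\cdot\frac1{30}=\frac{143}{1296}$.
\end{proof}

A slightly better rule is found in the family of Condorcet rules constructed by \citet{KK}. Only the choice of the function $h$, which we apply to vote shares, is ours. Let
\[
h(s)=\min\bigl((s-1)_+,\tfrac14\bigr)-\bigl(s+\tfrac14\bigr)_-.
\]
Give a majority victory of $A$ over $B$ the score $t-h(x)+h(z)$, and define the scores of other victories by relabeling. Around a majority cycle the three scores sum to zero. The rule $F_h$ elects the Condorcet winner if there is one. In a cycle it elects the unique alternative whose victory has a positive score and whose defeat has a negative score. A tied pairwise contest, or a zero score in a cycle, produces a three-way tie. Such profiles lie on finitely many hyperplanes.

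\begin{cor}\label{bounds}
The infimum $V^*$ of $\liminf_nV_n(F)$ over all voting rules satisfies
\[
0.1072<\frac{139}{1296}\leq V^*\leq\frac{145}{1296}-\frac5{108}\cdot\frac{2249}{61440}<0.1102.
\]
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{mainthm}. For the upper bound we use $F_h$. Since $h$ is nondecreasing and $1$-Lipschitz, the score $t-h(x)+h(z)$ is nondecreasing in $x$, $x'$ and $z$. The supporters of $B$ can therefore neither overturn a victory of $A$ over $B$ nor lower its score. Hence a profile is immune whenever its Condorcet winner has two positive scores.

This covers almost all of $S$. If $z\geq-1/4$, then $h(x)-h(z)\leq(x-1)_+\leq t$, with equality to $t$ only on a null set. If $z<-1/4$, then $h(x)-h(z)\leq-z<t$. The swapped inequalities treat the other victory.

Both scores are also positive on the region
\[
t=-\tau,\qquad0<\tau<\tfrac14,\qquad x'<-\tfrac14-\tau,\qquad z>1+\tau,\qquad z'>\tau,
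\]
because there $h(x)=0$, $h(z)>\tau$, $h(x')<-\tau$ and $h(z')\geq0$. This region and its swap are disjoint, and together they have measure
\[
2\int_0^{1/4}\Bigl(\frac34-\tau\Bigr)\frac{(1-\tau)^3}{6}\,d\tau=\frac{2249}{61440}.\qedhere
\]
\end{proof}

Table \ref{tab} sets these values beside those of the classical scoring rules, which are taken from \citet{DT}.

\begin{table}[ht]
\caption{Limiting IAC share of manipulable profiles with three alternatives}\label{tab}
\begin{center}
\begin{tabular}{|l|c|}
\hline
Rule & Share\\
\hline
Antiplurality & $51.85\%$\\
Borda & $50.25\%$\\
Plurality & $29.17\%$\\
Plurality with runoff & $11.03\%$\\
$F_h$ & less than $11.02\%$\\
\hline
Every anonymous and neutral rule (Theorem \ref{mainthm}) & more than $10.72\%$\\
\hline
\end{tabular}
\end{center}
\end{table}

Two conclusions follow. First, the runoff is not exactly optimal under IAC, as was already known under IC. Second, no scoring rule, multi-round procedure, Condorcet method or other anonymous and neutral rule can reduce its share of manipulable profiles by more than $4/1296$, which is less than $3\%$ of that share.

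\section{Conclusion}\label{concl}

With three alternatives under IAC, about $11\%$ of the profiles are manipulable even under the best anonymous and neutral rule. Three questions remain open. The first is the exact value of $V^*$. Part of the remaining gap arises because Steps 3 and 4 test a profile against only one of the two rivals. The second is the corresponding bound under IC. Conditions \eqref{three} and \eqref{two} do not refer to a probability model, but our volume estimate relies on the polynomial weights of IAC. The third is the case of four or more alternatives, where many more patterns of immune profiles can exclude every winner.

\end{document}
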